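\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\WEP}{{\text{\rm WEP}}}

\begin{document}
\title{Singular inner functions with large sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Borichev's theorem: there is a singular inner
function all of whose sublevel sets have infinite weighted area, and which
therefore divides no inner function with the weak embedding property.
The outer function $(1-z)/2$ evidently has such sublevel sets, and Fatou's
lemma lets us pass this property on to a singular function. No estimate of
the Poisson kernel is needed. The same proof works for every infinite,
locally finite measure on the disc in place of the weighted area.
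\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disc, let $\T$ be its boundary, and let
$$
\rho(z,w)=\Bigl|\frac{z-w}{1-\bar w z}\Bigr|,\qquad z,w\in\D.
$$
An inner function $\Theta$ with zero set $Z(\Theta)\subset\D$ has the
{\it weak embedding property} ($\Theta\in\WEP$), or is a {\it generalized
Carleson--Newman inner function}, if to each $\eta\in(0,1)$ there
corresponds $\varepsilon\in(0,1)$ such that
$$
|\Theta(z)|<\varepsilon\implies
\rho(z,w)<\eta\ \text{ for some } w\in Z(\Theta).
$$
P.~Gorkin, R.~Mortini, and N.~Nikolski \cite{GMN} showed that this property
characterizes the quotient algebras $H^\infty/\Theta H^\infty$ without
corona. They asked whether every inner function is a factor of a function in
$\WEP$.

A.~Borichev \cite[Theorem~5]{B} gave a negative answer by finding a singular
inner function whose sublevel sets all have infinite measure with respect to
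$dm_2(z)/(1-|z|)$, where $m_2$ is planar Lebesgue measure. His singular
measure is a sum of blocks, each consisting of $n$ equal atoms with spacing
$2\pi/N$. He bounds the Poisson integral of a block from below on a region
of weighted area about $(n\log n)/N$, and then balances the masses, the
numbers and the spacings of the atoms so as to exploit the logarithm.

Further examples come from the study of sets of finite entropy
(Beurling--Carleson sets). A.~Borichev, A.~Nicolau, and P.~J.~Thomas
\cite[Lemma~1 and Corollary~1]{BNT} use atoms at the endpoints of the gaps of
a set of infinite entropy, and also singular measures with a small modulus
of continuity. O.~Ivrii and A.~Nicolau \cite{IN} show, by a corona type
decomposition, that one can take any singular measure which is not
concentrated on a countable union of Beurling--Carleson sets. These arguments
rest on a lower bound for the Poisson integral and on counting the dyadic
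arcs on which the measure has large density.

In this note we prove Borichev's theorem without any such estimates or
counting. We start from one fixed outer function with large sublevel sets,
replace its Poisson integral by Riemann sums, and apply Fatou's lemma.

Two ingredients are taken from \cite{B}: the weighted area as an obstruction
to the $\WEP$, and the use of a series of finitely supported measures.
The closest precedent for the rest is a step in the proof of
\cite[Lemma~1]{BNT}. There it is noted, for a fixed level, that an absolutely
continuous measure can be replaced by a singular one of Cantor type while a
dyadic analogue of the weighted area stays infinite.

The proof of the theorem uses two textbook facts from function theory
\cite[Chapters~I and~II]{G}. The zeros of an inner function satisfy the
Blaschke condition $\sum(1-|w|)<\infty$, and every positive harmonic function
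in $\D$ is the Poisson integral of a finite positive measure on $\T$.

\section{Main results}

For a finite positive measure $\mu$ on $\T$, put
$$
P[\mu](z)=\int_\T\frac{1-|z|^2}{|\zeta-z|^2}\,d\mu(\zeta),\qquad
S_\mu(z)=\exp\Bigl(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\Bigr).
$$
Then $|S_\mu|=e^{-P[\mu]}$, and $S_\mu$ is a singular inner function when
$\mu$ is singular. For $U\in H^\infty$ and a Borel set $E\subset\D$, write
$$
\Delta(U,\varepsilon)=\{z\in\D:|U(z)|<\varepsilon\},\qquad
\A(E)=\int_E\frac{dm_2(z)}{1-|z|}.
$$
As in \cite{B}, the notation $U\in(A)$ means that
$\A(\Delta(U,\varepsilon))=\infty$ for all $\varepsilon\in(0,1)$.

The link with the $\WEP$ is the following observation
\cite[Proposition~4]{B}. For completeness we include Borichev's covering
argument in the next section.

\begin{proposition}\label{P1}
If $U$ and $I$ are inner functions and $U\in(A)$, then $IU\notin\WEP$.
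\end{proposition}

Here is the theorem for which we give a new proof.

\begin{theorem}[Borichev]\label{T}
There is a finite positive atomic measure $\nu$ on $\T$ such that
$S_\nu\in(A)$. Consequently, $BS_\nu\notin\WEP$ for every Blaschke
product $B$.
\end{theorem}

To find $\nu$ we need just one property of the weighted area:
\begin{equation}\label{inf}
\A(V\cap\D)=\infty\quad\text{for every neighborhood $V$ of the point $1$.}
\end{equation}
This is clear in polar coordinates, since $\int^1 r\,dr/(1-r)$ diverges.
The particular weight is therefore irrelevant, and we obtain the following
extension, which is not needed for Theorem~\ref{T}. For $\sigma=\A$, the
assertion about Blaschke products is a remark in \cite{B}.

\begin{proposition}\label{P3}
Let $\sigma$ be a positive Borel measure on $\D$, finite on compact sets,
with $\sigma(\D)=\infty$. Then there are an atomic singular inner function
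$S$ and a Blaschke product $B$ such that
$$
\sigma(\Delta(S,\varepsilon))=\sigma(\Delta(B,\varepsilon))=\infty,
\qquad 0<\varepsilon<1.
$$
\end{proposition}

Our argument is qualitative. It does not give the sizes of the atoms, as the
construction in \cite{B} does, nor the finer information on supports found
in \cite{BNT,IN}.

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{P1}]
Suppose that $\Theta=IU\in\WEP$, and let $\varepsilon$ correspond to
$\eta=1/5$. Since $|\Theta|\le|U|$, for each $z\in\Delta(U,\varepsilon)$
there is $w\in Z(\Theta)$ with
$$
5|z-w|<|1-\bar wz|\le 2(1-|w|)+|z-w|.
$$
Thus $z$ lies in the Euclidean disc with center $w$ and radius
$r_w=(1-|w|)/2$. On this disc the weight is at most $1/r_w$. By the Blaschke
condition,
$$
\A(\Delta(U,\varepsilon))\le\sum_{w\in Z(\Theta)}\pi r_w<\infty,
$$
so that $U\notin(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
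The function
$$
h(z)=\log\frac2{|1-z|}
$$
is positive and harmonic in $\D$ and tends to $+\infty$ as $z\to1$.
By \eqref{inf}, we have $\A(\{h>t\})=\infty$ for every $t$.

Write $h=P[\mu]$. Cut $\T$ into $n$ equal half-open arcs, and let $\mu_n$ be
obtained from $\mu$ by moving the mass of each arc to its midpoint. For fixed
$z$ the Poisson kernel is uniformly continuous on $\T$, so
$P[\mu_n](z)\to h(z)$. Hence each point of $\{h>t\}$ belongs to
$\{P[\mu_n]>t\}$ for all large $n$, and Fatou's lemma gives
$$
\liminf_{n\to\infty}\A(\{P[\mu_n]>t\})\ge\A(\{h>t\})=\infty.
$$

For each $k\ge1$ we can therefore choose $n_k$ such that the set
$E_k=\{P[\mu_{n_k}]>k2^k\}$ satisfies $\A(E_k)>k$. The measure
$$
\nu=\sum_{k\ge1}2^{-k}\mu_{n_k}
$$
is atomic and has the same finite mass as $\mu$. On $E_k$ we have
$P[\nu]>k$, that is, $|S_\nu|<e^{-k}$. So, for any $\varepsilon\in(0,1)$,
the set $\Delta(S_\nu,\varepsilon)$ contains $E_k$ for all large $k$, and its
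weighted area is infinite. Thus $S_\nu\in(A)$, and Proposition~\ref{P1} gives
the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3}]
By compactness, there is a point of $\overline\D$ such that
$\sigma(V\cap\D)=\infty$ for each of its neighborhoods $V$. This point lies
on $\T$, because $\sigma$ is finite on compact subsets of $\D$. After a
rotation we may assume that it is $1$. Then \eqref{inf} holds for $\sigma$,
and the preceding construction, with $\sigma$ in place of $\A$, yields $S$.

To find $B$, we replace the Riemann sums by Carath\'eodory's theorem
\cite[Theorem~I.2.1]{G}: every analytic function in $\D$ of modulus at most
$1$ is a pointwise limit of finite Blaschke products. We apply it to
$$
f_k(z)=\Bigl(\frac{1-z}2\Bigr)^{2^{-k}},\qquad k\ge1.
$$
Here $|f_k(0)|>\exp(-2^{-k})$, and $\sigma(\Delta(f_k,e^{-k}))=\infty$ since
$f_k(z)\to0$ as $z\to1$. By Fatou's lemma, as above, some finite Blaschke
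product $B_k$ satisfies
$$
|B_k(0)|>\exp(-2^{-k}),\qquad \sigma(\Delta(B_k,e^{-k}))>k.
$$
By the first inequality, the zeros $w$ of all the $B_k$, counted with
multiplicities, satisfy $\sum(1-|w|)\le\sum\log(1/|w|)<1$. Let $B$ be the
Blaschke product with these zeros. Then $|B|\le|B_k|$ for every $k$, and the
second inequality gives $\sigma(\Delta(B,\varepsilon))=\infty$ for every
$\varepsilon\in(0,1)$.
\end{proof}

\end{document}
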